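\documentclass[aps,pra,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm,physics}

\begin{document}

\title{Independently tunable bandwidth and nonlinearity\\ in a multiphoton interface with subradiant states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The subradiant state of two coupled emitters in a cavity provides an atom-photon interface of adjustable bandwidth, but it holds one photon at most. Adding emitters raises the capacity, at the price of a saturation that entangles the photons in time unless the emitters greatly outnumber them. We show that this saturation can be cancelled exactly. When the decay rates of $N$ two-level systems are inversely proportional to the zeros of a Laguerre polynomial, and a suitable exchange couples them, $N+1$ collective states form a harmonic ladder. Any state of up to $N$ photons can then be absorbed from one temporal mode, given a Kerr phase of any strength, and released without distortion in a mode of different shape and bandwidth. At finite cooperativity, absorption and emission reach the highest efficiency allowed to $N$ emitters, for every photon number. We prove that the rates and the exchange are unique, and show that the exchange can be supplied by a passive interferometer, which for two photons is a leaky circulator.
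\end{abstract}

\maketitle

\section{Introduction}

Photons carry quantum information between the nodes of a network~\cite{Kimble2008}, and these nodes often have very different linewidths. An interface between them should accept a pulse of one duration, deliver a pulse of another and, ideally, apply a nonlinear operation in between. Shlesinger \textit{et al.}~\cite{Shlesinger2018} showed that the subradiant state of two dipole-coupled quantum dots (QDs) in a cavity acts as a two-level system (TLS) whose linewidth and saturation threshold follow the detuning between the dots. With a time-dependent detuning, such a state can shape and store single photons~\cite{Shlesinger2021,Chang2026}, a task also achieved with cold atoms over three decades of bandwidth~\cite{Mohan2026}. The subradiant interface has two restrictions. It holds a single excitation, and one parameter sets both its bandwidth and its nonlinearity.

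More photons require more emitters, and saturation then spoils the temporal mode. A symmetric state of $k$ excitations among $N$ atoms radiates into a single mode only for $k\ll N$~\cite{Porras2008}, with an overlap error of order $k^{3}/N^{2}$~\cite{Tudela2015}. For $k=N$ one obtains Dicke superradiance~\cite{Dicke1954}. Its loss grows only as $\ln N$, but the pulse is multimode: the photon exchange integral, equal to one for a single mode, levels off near $0.82$~\cite{Paulisch2019}. Storage of two-photon pulses in nearly dark states of four emitters has been analyzed recently~\cite{Rubies2026}. Photon-photon gates face a related distortion~\cite{Shapiro2006,Gea2010}. It can be reduced with chains of scatterers or repeated scattering~\cite{Brod2016,Yang2022,Pettersson2026,Chiral2026}, or avoided by trapping the pulse in a long-lived resonator with a switchable coupling~\cite{Heuck2020,Krastanov2022}. An arbitrarily controlled multilevel source can also emit any such pulse~\cite{Schon2005}. To our knowledge, no exact single-mode mapping between $N$ photons and $N$ two-level emitters with pairwise couplings has been given.

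In this work, we give this mapping in closed form for every $N$. It uses $N$ tunable subradiant states, the smallest number that can hold $N$ photons, and has no mode error. Its efficiency equals an upper bound valid for all protocols at the same cooperativity. The logarithmic loss of Dicke superradiance is thus obtained together with the single-mode output of a harmonic oscillator. A Kerr nonlinearity can be added with a strength that is unrelated to the bandwidth. The interface of Ref.~\cite{Shlesinger2018} is the case $N=1$.

Section~\ref{sec:system} introduces the model, and Sec.~\ref{sec:eigen} constructs the harmonic ladder. Section~\ref{sec:tunable} derives the bandwidth conversion, the nonlinear phase and their optimality. Section~\ref{sec:network} explains how to obtain the exchange couplings with linear optics.

\section{The system}\label{sec:system}

We consider $N$ nodes, each made of a pair of QDs in its own one-sided cavity. The cavities are in the Purcell regime, and one QD decays through its cavity at the rate $\Gamma_0=4g^2/\kappa$, where $g$ is the QD-cavity coupling and $\kappa$ the cavity damping. The dots of pair $j$ have a dipole-dipole coupling $\Omega_{12}$ and a frequency difference $2\Delta_j$. Their lower single-excitation eigenstate has a weight $\mu_j^2$ on the symmetric state, and emits through the cavity at the rate~\cite{Shlesinger2018}
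\begin{equation}\label{eq:Gj}
\Gamma_j=2\mu_j^2\Gamma_0=\Gamma_0\left(1-\frac{\Omega_{12}}{\sqrt{\Omega_{12}^2+\Delta_j^2}}\right).
\end{equation}
The symmetric and antisymmetric states decay into leaky modes at the rates $\gamma\pm\gamma_{12}$. The loss rate of the subradiant state is therefore $\gamma_0+\alpha\Gamma_j$, with
\begin{equation}
\gamma_0=\gamma-\gamma_{12},\qquad \alpha=\frac{\gamma_{12}}{\Gamma_0}\simeq\frac{1}{2C},
\end{equation}
where $C=2g^2/\kappa\gamma$ is the cooperativity. For closely stacked dots $\gamma_0\ll\gamma$. We set $\gamma_0=0$ and restore it, along with dephasing, in Sec.~\ref{sec:network}.

As in Refs.~\cite{Shlesinger2018,Shlesinger2021}, we treat the ground and subradiant states of each pair as a TLS, with lowering operator $s_j$ and $n_j=s_j^\dagger s_j$. This requires $\Omega_{12}$ to be large compared with $\Gamma_0$, with the pulse bandwidths and with the rate of change of $\mu_j$. The mean frequency of the two dots controls the frequency of the TLS.

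\subsection{Model}

The nodes radiate into one output line and are coupled by an exchange Hamiltonian, whose origin is the subject of Sec.~\ref{sec:network}. With $\hbar=1$, in the frame rotating at the carrier frequency,
\begin{gather}
\dot\rho=-i[H,\rho]+\mathcal{L}(S)+\alpha\sum_j\Gamma_j\mathcal{L}(s_j),\label{eq:master}\\
S=\sum_j\sqrt{\Gamma_j}\,s_j,\qquad H=\sum_{i,j}H_{ij}s_i^\dagger s_j ,\label{eq:SH}
\end{gather}
where $\mathcal{L}(o)=o\rho o^\dagger-\frac12\{o^\dagger o,\rho\}$. The rates $\Gamma_j$ and the Hermitian matrix $H_{ij}$ may depend on time. Any phases in $S$ are absorbed in the $s_j$, and hence in $H$. The word ``exact'' will always refer to this model, which applies to any TLS whose loss is proportional to its useful emission.

Between emissions the state evolves with the propagator $V(t',t)$ generated by
\begin{equation}\label{eq:K}
K=-iH-\frac12S^\dagger S-\frac\alpha2\sum_j\Gamma_jn_j .
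\end{equation}
Let $\ket{\mathrm{g}}$ be the ground state. A state $\phi$ with $k$ excitations at time $t$ emits $k$ photons into the line, at times $t<t_1<\dots<t_k$, with the amplitude~\cite{Gardiner2004}
\begin{equation}\label{eq:E}
E_k(t)\phi=\bra{\mathrm{g}}S(t_k)V(t_k,t_{k-1})\cdots S(t_1)V(t_1,t)\ket{\phi}.
\end{equation}
Norms of such amplitudes are taken over ordered times. The Fock state $\ket{k_v}$ of a normalized temporal mode $v$ has the amplitude $\sqrt{k!}\prod_a v(t_a)$.

Conversely, let a $k$-photon amplitude $f$ arrive during $t<0$ on nodes in their ground state. The component in which all $k$ photons are stored at $t=0$ is
\begin{align}
W_kf=(-1)^k\!\int_{t_1<\dots<t_k<0}&\! d^kt\,f\;V(0,t_k)S^\dagger(t_k)\cdots\nonumber\\
&\times V(t_2,t_1)S^\dagger(t_1)\ket{\mathrm{g}}.\label{eq:W}
\end{align}
Taking the adjoint of $K$ only changes the sign of $H$. Hence $W_k^\dagger$ is, up to the factor $(-1)^k$ and a reversal of the time axis, the emission map $E_k(0)$ for the controls $\Gamma_j(-t)$ and $-H(-t)$. This is the multiphoton form of the time-reversal relation of Ref.~\cite{Gorshkov2007}.

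\section{System eigenstates}\label{sec:eigen}

We look for a ladder of eigenstates of $K$ that $S$ maps into each other. We write the rates as
\begin{equation}\label{eq:rates}
\Gamma_j(t)=\frac{B(t)}{y_j},
\end{equation}
with constants $y_j>0$ to be determined. For a set $A$ of nodes, let $\ket{A}$ be the state in which exactly these nodes are excited, and let $y_A=\prod_{j\in A}y_j$. We define
\begin{equation}\label{eq:psi}
\ket{\psi_k}=\frac{1}{\sqrt{e_k}}\sum_{|A|=k}\sqrt{y_A}\ket{A},\qquad e_k=\sum_{|A|=k}y_A ,
\end{equation}
for $0\le k\le N$. Throughout, $m=N-k+1$. A set of $k-1$ nodes can be completed in $m$ ways, and each contributes the same factor $\sqrt{\Gamma_jy_j}=\sqrt B$. Therefore
\begin{equation}\label{eq:Spsi}
S\ket{\psi_k}=m\sqrt{B\,e_{k-1}/e_k}\,\ket{\psi_{k-1}} .
\end{equation}

Next, take any operator $O=\sum_{i,j}O_{ij}s_i^\dagger s_j$ and set
\begin{equation}
w_{ij}=O_{ij}\sqrt{y_j/y_i},\qquad r_i=\sum_{j}w_{ij}.
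\end{equation}
An excitation can reach $i\in A$ only from a node $j\notin A$, so that
\begin{align}
\frac{\bra{A}O\ket{\psi_k}}{\braket{A}{\psi_k}}&=\sum_{i\in A}\Big(w_{ii}+\sum_{j\notin A}w_{ij}\Big)\nonumber\\
&=\sum_{i\in A}r_i-\sum_{\substack{i,j\in A\\ i<j}}(w_{ij}+w_{ji}).\label{eq:key}
\end{align}
The last sum contains the whole effect of saturation. If $r_i=r$ for all nodes and $w_{ij}+w_{ji}=-q$ for all pairs, every $\ket{\psi_k}$ is an eigenstate of $O$, with eigenvalue $kr+qk(k-1)/2$. We now apply this rule in three cases.

\subsection{No exchange, $\bm{H=0}$}

For $O=K$ and $H=0$ one finds $w_{ij}=-\Gamma_i/2$ for $i\neq j$. With equal rates $\Gamma$, this gives $r=-(N+\alpha)\Gamma/2$ and $q=\Gamma$. The $\ket{\psi_k}$ are then the Dicke states, and they decay at the rates $k(m+\alpha)\Gamma$. The rate per excitation changes after each emission, which correlates the emission times.

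Unequal rates do not remove this effect, because $w_{ij}+w_{ji}=-(\Gamma_i+\Gamma_j)/2$ remains negative. Neither does an exchange between identical nodes: it adds $-i(H_{ij}+H_{ji})$, which is purely imaginary.

\subsection{Unequal rates and imaginary exchange, $\bm{H=H_{\mathrm{ex}}}$}

The two ingredients do succeed together. For distinct $y_j$, consider
\begin{equation}\label{eq:Hex}
H_{\mathrm{ex}}=-\frac i2\sum_{i\ne j}\sqrt{\Gamma_i\Gamma_j}\,M_{ij}\,s_i^\dagger s_j,\qquad M_{ij}=\frac{y_i+y_j}{y_i-y_j}.
\end{equation}
It is Hermitian, since $M$ is real and antisymmetric. For $O=K$ we now have
\begin{equation}
w_{ij}=-\frac{B}{2y_i}(1+M_{ij})=-\frac{B}{y_i-y_j}\qquad(i\ne j).
\end{equation}
This is antisymmetric, so the saturation term of Eq.~(\ref{eq:key}) vanishes for every pair. A similar cancellation of antisymmetric hopping on a tower of states is known for closed spin systems~\cite{Mark2020}. What remains is
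\begin{equation}\label{eq:ri}
r_i=-B\Big[\frac{1+\alpha}{2y_i}+\sum_{j\ne i}\frac1{y_i-y_j}\Big],
\end{equation}
which must not depend on $i$. This is Stieltjes' equilibrium problem~\cite{Szego}. We choose for $y_1<\dots<y_N$ the zeros of the Laguerre polynomial $p=L_N^{(\alpha)}$. They are simple and positive, and $p$ obeys
\begin{equation}\label{eq:ode}
yp''+(1+\alpha-y)p'+Np=0 .
\end{equation}
At a zero, Eq.~(\ref{eq:ode}) gives
\begin{equation}\label{eq:stieltjes}
\sum_{j\ne i}\frac1{y_i-y_j}=\frac{p''(y_i)}{2p'(y_i)}=\frac12-\frac{1+\alpha}{2y_i}.
\end{equation}
Thus $r_i=-B/2$, and $\ket{\psi_k}$ decays at exactly the rate $kB$. The losses have only changed the parameter of the polynomial.

The $e_k$ are the elementary symmetric functions of the zeros. From $L_N^{(\alpha)}(y)=\sum_l\binom{N+\alpha}{N-l}(-y)^l/l!$ we read
\begin{equation}\label{eq:ek}
e_k=\binom Nk\prod_{l=N-k+1}^{N}(l+\alpha),
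\end{equation}
so that $e_k/e_{k-1}=m(m+\alpha)/k$. Equation~(\ref{eq:Spsi}) becomes
\begin{equation}\label{eq:ladder}
S\ket{\psi_k}=\sqrt{kB\beta_k}\,\ket{\psi_{k-1}},\qquad \beta_k=\frac{m}{m+\alpha}.
\end{equation}
For $\alpha=0$, $S$ acts on the ladder as $\sqrt B$ times a bosonic annihilation operator, up to and including the fully inverted state $\ket{\psi_N}$.

\subsection{Additional real exchange, $\bm{\chi\neq0}$}

A nonlinearity can now be put back in a controlled way. Consider
\begin{equation}\label{eq:HK}
H_{\mathrm{K}}=\sum_{i<j}\frac{y_jn_i+y_in_j-\sqrt{y_iy_j}\,(s_i^\dagger s_j+s_j^\dagger s_i)}{y_i+y_j}.
\end{equation}
For $O=H_{\mathrm{K}}$ one has $w_{ij}=-y_j/(y_i+y_j)$ for $i\ne j$, hence $r=0$ and $q=1$. With
\begin{equation}\label{eq:Htot}
H=H_{\mathrm{ex}}+\delta(t)\sum_jn_j+\chi(t)H_{\mathrm{K}},
\end{equation}
we obtain
\begin{equation}\label{eq:spectrum}
K\ket{\psi_k}=-\Big[k\Big(\frac B2+i\delta\Big)+i\chi\frac{k(k-1)}2\Big]\ket{\psi_k}.
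\end{equation}
This is the spectrum of a damped Kerr oscillator, whose linewidth $B$ and anharmonicity $\chi$ are independent parameters. The states $\ket{\psi_k}$ do not depend on $B$, $\delta$ or $\chi$. These parameters can therefore vary in time with no adiabatic condition within the model.

\section{Tunable bandwidth and nonlinearity}\label{sec:tunable}

Equations~(\ref{eq:ladder}) and (\ref{eq:spectrum}) determine the operation of the interface. We consider normalized modes with a continuous modulus and a smooth phase, which can approximate any mode.

\textbf{(a) Emission.} We set $\chi=0$ and start from $\ket{\psi_k}$ at $t=0$. Each of the factors in Eq.~(\ref{eq:E}) keeps the state on the ladder. Between $t_{a-1}$ and $t_a$ there are $k-a+1$ excitations, so the exponents add up to one term per photon:
\begin{equation}
E_k(0)\psi_k=\sqrt{k!\,\eta_k}\prod_{a=1}^k\sqrt{B(t_a)}\,e^{-\int_0^{t_a}(B/2+i\delta)dt}.
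\end{equation}
Here
\begin{equation}\label{eq:eta}
\eta_k=\prod_{l=1}^k\beta_l=\prod_{l=N-k+1}^{N}\frac{l}{l+\alpha}.
\end{equation}
To emit in a prescribed mode $v$ we use the controls of a single linear cavity~\cite{Cirac1997,Kiilerich2019},
\begin{equation}\label{eq:read}
B(t)=\frac{|v(t)|^2}{\int_t^\infty|v|^2dt'},\qquad \delta(t)=-\frac{d}{dt}\arg v .
\end{equation}
Up to a constant phase of $v$, the result is
\begin{equation}\label{eq:emission}
E_k(0)\psi_k=\sqrt{\eta_k}\,\ket{k_v},\qquad 0\le k\le N .
\end{equation}
The same controls serve all photon numbers. For $\alpha=0$ the transfer is perfect, and the intensity correlation of the pulse is $g_2=1-1/k$ at all delays. For $\alpha>0$, the events in which no photon is lost still produce exactly $\ket{k_v}$. In particular, $N$ inverted TLSs radiate an $N$-photon Fock state with exchange integral one, in place of the value $0.82$ of Ref.~\cite{Paulisch2019}. For an exponential pulse, all rates and couplings are constant.

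The condition $\Gamma_j<\Gamma_0$ restricts the bandwidth to $B<y_1\Gamma_0$. Since $\sum_j1/y_j=e_{N-1}/e_N=N/(1+\alpha)$, the range $0\le B<(1+\alpha)\Gamma_0/N$ is always available. If $B(t)$ exceeds the limit in the tail of the pulse, the emission can be stopped when a fraction $\zeta$ of $|v|^2$ remains. The $k$-photon output is then in the truncated mode, with probability $\eta_k(1-\zeta)^k$.

\textbf{(b) Efficiency.} No other protocol does better. For any rates $\Gamma_j(t)$, and any Hamiltonian that conserves the number of excitations, appendix~\ref{app:bound} shows that
\begin{equation}\label{eq:bound}
\|E_k(t)\|^2\le\eta_k,\qquad \|W_k\|^2\le\eta_k .
\end{equation}
These bounds hold even when the light is allowed to be multimode. For $k=1$ they reduce to the familiar cooperativity limit $N/(N+\alpha)$~\cite{Gorshkov2007}. Equation~(\ref{eq:emission}) attains the first bound for all $k$ at once, so the single-mode output costs no efficiency.

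The least favorable case is $k=N$, where
\begin{equation}
\eta_N\ge\exp\Big(-\alpha\sum_{l=1}^N\frac1l\Big)\ge e^{-\alpha}N^{-\alpha}.
\end{equation}
For $\{g,\kappa,\gamma\}=\{20,200,0.6\}\,\mu$eV, the values of Ref.~\cite{Shlesinger2018}, one has $\Gamma_0=8\,\mu$eV and $\alpha\simeq0.075$. Equation~(\ref{eq:eta}) then gives $\eta_N=0.90$, $0.85$ and $0.81$ for $N=2$, $5$ and $10$. Ten independent nodes would all emit successfully with probability $(1+\alpha)^{-10}=0.49$, and into ten separate modes.

\textbf{(c) Absorption.} To capture a mode $u$ arriving during $t<0$, we keep Eq.~(\ref{eq:rates}) and take $H=-H_{\mathrm{ex}}+\delta\sum_jn_j$, with
\begin{equation}\label{eq:write}
B(t)=\frac{|u(t)|^2}{\int_{-\infty}^t|u|^2dt'},\qquad \delta(t)=-\frac{d}{dt}\arg u .
\end{equation}
The reversed controls $\Gamma_j(-t)$ and $-H(-t)$ are those of Eq.~(\ref{eq:read}) for $v(t)=u(-t)$. The relation stated after Eq.~(\ref{eq:W}) then gives $\bra{\psi_k}W_k\ket{k_u}=(-1)^k\sqrt{\eta_k}$. This component already saturates Eq.~(\ref{eq:bound}), so there can be no other:
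\begin{equation}\label{eq:absorption}
W_k\ket{k_u}=(-1)^k\sqrt{\eta_k}\,\ket{\psi_k}.
\end{equation}

\textbf{(d) Nonlinear phase.} Between absorption and emission we insert a storage interval, with $B=\delta=0$ and $\int\chi\,dt=\theta$. We combine Eqs.~(\ref{eq:absorption}), (\ref{eq:spectrum}) and (\ref{eq:emission}), and include the sign $(-1)^k$ in the phase of $v$. The component of the output in which all photons are retrieved is
\begin{equation}\label{eq:main}
\sum_{k=0}^Nc_k\ket{k_u}\;\longrightarrow\;\sum_{k=0}^Nc_k\,\eta_k\,e^{-i\theta k(k-1)/2}\ket{k_v}.
\end{equation}
This is our main result. The modes $u$ and $v$ and the angle $\theta$ can be chosen separately. Without any postselection, the fidelity to the ideal output is at least $(\sum_k|c_k|^2\eta_k)^2\ge\eta_N^2$, and it equals one for $\alpha=0$.

For $\theta=0$ the device is a linear bandwidth converter for up to $N$ photons. For $N=2$ and $\theta=\pi$ it changes the sign of the two-photon component only. Two such devices between balanced beam splitters form a controlled-$Z$ gate~\cite{Knill2001}, here deterministic for $\alpha=0$. The distortion of Refs.~\cite{Shapiro2006,Gea2010} is absent because the nonlinearity acts only while the whole pulse is stored, as in Refs.~\cite{Heuck2020,Krastanov2022}. No long-lived cavity mode is needed.

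\textbf{(e) Uniqueness.} One may ask whether simpler couplings would suffice. Suppose that, for some continuous controls of the form~(\ref{eq:SH}), the fully inverted state emits $\ket{N_v}$ with probability $\eta_N$. Appendix~\ref{app:unique} shows that wherever $v\ne0$, and up to a relabelling of the nodes, the controls must be those of Eqs.~(\ref{eq:rates}), (\ref{eq:Htot}) and (\ref{eq:read}), with the Laguerre zeros and with $\chi=0$ for $N\geq2$.

For $N\ge2$ this excludes two common geometries, whatever the time dependence of the rates and detunings. Emitters that share a cavity mode have real $H_{ij}$, whereas Eq.~(\ref{eq:Hex}) is imaginary. Emitters cascaded along a chiral waveguide have the form~(\ref{eq:Hex}) with $|M_{ij}|=1$, whereas $|M_{ij}|>1$ is required.

\section{Exchange from a passive interferometer}\label{sec:network}

The Hamiltonian~(\ref{eq:Hex}) couples all pairs of nodes, but it requires no direct interaction between them. Its time dependence is that of $\sqrt{\Gamma_i\Gamma_j}$, which is what light exchanged through a fixed optical circuit produces.

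We separate the input and output of each node with a circulator. An $(N+1)$-port interferometer $U$ receives the incoming line and the $N$ node outputs, and feeds the outgoing line and the $N$ node inputs. Fixed reflection phases are included in $U$. For a real vector $\mathbf{c}$ and a Hermitian matrix $X$, we define
\begin{equation}\label{eq:U}
U=\begin{pmatrix}1-\mathbf{c}^TG\mathbf{c}&\mathbf{c}^TG\\ G\mathbf{c}&1-G\end{pmatrix},\quad G=\frac{2}{1+\mathbf{c}\mathbf{c}^T+iX}.
\end{equation}
Appendix~\ref{app:network} shows that $U$ is unitary, so it can be built from beam splitters and phase shifters~\cite{Reck1994}. It also shows that, for negligible delays,
\begin{equation}\label{eq:netSH}
S=\sum_jc_j\sqrt{\Gamma_j}\,s_j,\quad H=\frac12\sum_{i,j}\sqrt{\Gamma_i\Gamma_j}\,X_{ij}s_i^\dagger s_j ,
\end{equation}
to which the frequency shifts of the nodes are added. In this section $c_j$ denotes a component of $\mathbf{c}$.

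Emission corresponds to $c_j=1$ and $X=-iM$, with $M_{jj}=0$. The matrix $U$ is then real and does not depend on the pulse. Absorption corresponds to $M\to-M$, that is, to the transposed interferometer. During each of these steps only the QD frequencies vary. The interferometer is reconfigured during storage, when $\Delta_j=0$ and the pairs are dark.

For $N=2$ and $\alpha=0$ the zeros are $2\mp\sqrt2$, the rates are $B(1\pm1/\sqrt2)$, and
\begin{equation}
U=\frac15\begin{pmatrix}1&b_-&b_+\\ b_+&1&b_-\\ b_-&b_+&1\end{pmatrix},\qquad b_\pm=2\pm2\sqrt2 .
\end{equation}
This is a three-port circulator that sends $93.3\%$ of the power forward and $2.7\%$ backward, and reflects $4\%$. A perfect circulator would give a cascade, which by Sec.~\ref{sec:tunable}(e) cannot emit a single-mode pair with certainty. The small leaks supply the required correction.

The nonlinear phase uses a third setting, $\mathbf{c}=0$, which disconnects the line. We take for $X$ a multiple $\xi$ of the coefficient matrix of $H_{\mathrm{K}}$, and give all nodes the same rate $\Gamma$. Then $\chi=\xi\Gamma/2$. The loss is now the same for all nodes and leaves the ladder states unchanged. It multiplies the $k$-photon probability by $e^{-2\alpha k\theta/\xi}$, which can be brought close to one with a more resonant circuit (large $\xi$). The optimality of Sec.~\ref{sec:tunable}(b) concerns absorption and emission, and we make no such claim for this step.

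Three kinds of imperfection lie outside Eq.~(\ref{eq:master}).

First, the residual decay $\gamma_0$ and a pure dephasing $\gamma^*\mathcal{L}(n_j)$ add $-\frac12\gamma'\sum_jn_j$ to $K$, with $\gamma'=\gamma_0+\gamma^*$. In Eqs.~(\ref{eq:E}) and (\ref{eq:W}) this multiplies each photon amplitude by $e^{-\gamma'|t_a|/2}$. It is compensated by computing the controls for the normalized versions of $u\,e^{\gamma't/2}$ and $v\,e^{\gamma't/2}$. The component with no loss or dephasing event then keeps the form~(\ref{eq:main}). Its probability is reduced by a factor no smaller than $e^{-k\gamma'T}$ for a protocol of total duration $T$.

Second, the cavities and links have losses. If a fraction $\epsilon$ of the light is lost after each node, the added loss during emission is at most $2N\epsilon$ per photon, to first order in $\epsilon$ and at $\alpha=0$ (appendix~\ref{app:links}). The feedback therefore causes no large resonant buildup, but this term will dominate at large $N$ unless $\epsilon$ is very small.

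Third, the superradiant state of each pair gives the reflected light a state-dependent phase of order $\Gamma_0/\Omega_{12}$, which the TLS description neglects. With $\Omega_{12}=31\,\mu$eV~\cite{Shlesinger2018} this ratio is about $0.26$. The efficiencies quoted above are thus those of the model, and approaching them with QDs would require a stronger dipole-dipole coupling.

\section{Concluding remarks}

We have extended the subradiant atom-photon interface from one photon to any number $N$ of photons, using $N$ effective two-level systems. Decay rates set by Laguerre zeros, combined with an imaginary exchange, cancel saturation on a ladder of collective states. The interface then converts an arbitrary state of up to $N$ photons between two temporal modes, with a Kerr phase that can be chosen independently of both. Absorption and emission are exactly single-mode and have the best efficiency compatible with the cooperativity. No other rates and exchange couplings achieve this at full inversion.

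The simplest test needs no time-dependent control. Two inverted emitters with decay rates in the ratio $3+2\sqrt2$, connected by the leaky circulator of Sec.~\ref{sec:network}, should emit a two-photon Fock state with a flat intensity correlation $g_2=1/2$. With tunable pairs, the same circuit would transfer two-photon states between systems of different linewidths.

\appendix

\section{Efficiency bound}\label{app:bound}

Let $\phi$ have $k$ excitations, and let $\Lambda=\sum_j\Gamma_jn_j$. For a set $A$ of $k-1$ nodes, $\bra{A}S\ket{\phi}$ is a sum of $m$ terms. The Cauchy--Schwarz inequality gives
\begin{equation}
|\bra{A}S\ket{\phi}|^2\le m\sum_{j\notin A}\Gamma_j|\braket{A\cup\{j\}}{\phi}|^2 .
\end{equation}
Summing over $A$ yields $\|S\phi\|^2\le m\bra{\phi}\Lambda\ket{\phi}$. For $\phi(\tau)=V(\tau,t)\phi$ and any number-conserving $H$, it follows that
\begin{equation}\label{eq:decay}
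-\frac{d}{d\tau}\|\phi\|^2=\|S\phi\|^2+\alpha\bra{\phi}\Lambda\ket{\phi}\ge\frac{\|S\phi\|^2}{\beta_k}.
\end{equation}
We split the emission according to whether the first photon leaves before or after $t'$:
\begin{align}
\|E_k(t)\phi\|^2={}&\int_t^{t'}\|E_{k-1}(\tau)S(\tau)\phi(\tau)\|^2d\tau\nonumber\\
&+\|E_k(t')\phi(t')\|^2 .\label{eq:split}
\end{align}
The last term is the tail of a convergent integral, and vanishes as $t'\to\infty$. If $\|E_{k-1}\|^2\le\eta_{k-1}$ at all times, Eq.~(\ref{eq:decay}) bounds the first term by $\eta_{k-1}\beta_k\|\phi\|^2=\eta_k\|\phi\|^2$. Induction from $\eta_0=1$ proves the first inequality in Eq.~(\ref{eq:bound}). The second follows because $W_k^\dagger$ is an emission map.

\section{Uniqueness of the couplings}\label{app:unique}

Let $v$ and the controls be continuous, and assume that the fully inverted state emits $\ket{N_v}$ with probability $\eta_N$. By Eq.~(\ref{eq:bound}), its entire $N$-photon amplitude is then $\sqrt{\eta_N}\ket{N_v}$, after a choice of global phase.

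Let $F_k(t)$ be the kernel of the positive operator $\eta_k-E_k(t)^\dagger E_k(t)$. On this subspace, $E_k(t)/\sqrt{\eta_k}$ is an isometry, and in particular injective. For $\phi\in F_k(t)$, Eqs.~(\ref{eq:split}), (\ref{eq:bound}) and (\ref{eq:decay}) give
\begin{align}
\eta_k\|\phi\|^2&\le\eta_{k-1}\int_t^{t'}\|S\phi(\tau)\|^2d\tau+\eta_k\|\phi(t')\|^2\nonumber\\
&\le\eta_k\|\phi\|^2 .
\end{align}
All the inequalities used must be equalities. Hence $\phi(t')\in F_k(t')$, and $S(\tau)\phi(\tau)\in F_{k-1}(\tau)$ for almost all $\tau$. The latter holds for all $\tau\geq t$, since $E_{k-1}^\dagger E_{k-1}$ is continuous in time by Eq.~(\ref{eq:split}).

Let $\phi_N(t)$ be the inverted state propagated by $V(t,0)$. On an interval where $v\ne0$, define $\phi_{N-1},\dots,\phi_0$ by
\begin{equation}\label{eq:recur}
S(t)\phi_k(t)=\sqrt{k\beta_k}\,v(t)\,\phi_{k-1}(t).
\end{equation}
By the previous paragraph $\phi_k(t)\in F_k(t)$. Moreover,
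\begin{equation}\label{eq:image}
E_k(t)\phi_k(t)=\sqrt{k!\,\eta_k}\prod_{a=1}^kv(t_a),\qquad t<t_1<\dots<t_k .
\end{equation}
This holds for $k=N$ by assumption, and passes from $k$ to $k-1$ by letting $t_1\to t$. It has two consequences. First, $\|\phi_k\|^2=R^k$, where $R(t)=\int_t^\infty|v|^2dt'$. Second, $V(t',t)\phi_k(t)$ and $\phi_k(t')$ both lie in $F_k(t')$ and have the same image. They are therefore equal, so $\dot\phi_k=K\phi_k$.

We now apply Eq.~(\ref{eq:recur}) $n$ times to $\phi_N$ and take the squared norm. Let $e_n(\Gamma)$ be the $n$th elementary symmetric function of the rates. Since $\phi_N$ is fully inverted, $\|S^n\phi_N\|^2=(n!)^2e_n(\Gamma)R^N$. Thus
\begin{equation}
(n!)^2e_n(\Gamma)R^N=|v|^{2n}\frac{N!}{(N-n)!}\frac{\eta_N}{\eta_{N-n}}R^{N-n}.
\end{equation}
With $B=|v|^2/R$ and Eqs.~(\ref{eq:eta}) and (\ref{eq:ek}), this reads
\begin{equation}
e_n(\Gamma)=\binom Nn\frac{B^n}{\prod_{l=1}^n(l+\alpha)}=B^n\frac{e_{N-n}}{e_N}.
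\end{equation}
The right-hand side is the $n$th elementary symmetric function of the numbers $B/y_j$. The rates are therefore given by Eq.~(\ref{eq:rates}). The labelling is constant on the interval, because the zeros are distinct.

It follows that $\phi_k\propto S^{N-k}\psi_N\propto\psi_k$. Comparing Eqs.~(\ref{eq:recur}) and (\ref{eq:ladder}), and using $\phi_0=\psi_0$, we get $\phi_k=(v/\sqrt B)^k\psi_k$. The equation $\dot\phi_k=K\phi_k$ becomes $K\psi_k=-k(B/2+i\delta)\psi_k$, with $\delta$ as in Eq.~(\ref{eq:read}). By Eq.~(\ref{eq:spectrum}), the Hermitian operator $O=H-H_{\mathrm{ex}}-\delta\sum_jn_j$ then annihilates every $\psi_k$.

Finally we apply Eq.~(\ref{eq:key}) to $O$. The case $k=1$ gives $r_i=0$. The case $k=2$ gives $w_{ij}+w_{ji}=0$, that is, $O_{ij}y_j+O_{ij}^*y_i=0$ for $i\neq j$. Since $y_i\ne y_j$, this forces $O_{ij}=0$. Then $r_i=0$ gives $O_{ii}=0$, and $O$ vanishes.

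\section{Elimination of the interferometer}\label{app:network}

The matrix $1+\mathbf{c}\mathbf{c}^T+iX$ has a positive definite Hermitian part, so $G$ exists, and
\begin{equation}\label{eq:Gid}
G^{-1}+(G^{-1})^\dagger=1+\mathbf{c}\mathbf{c}^T .
\end{equation}
Let $Y$ be the $(N+1)\times N$ matrix formed by the row $-\mathbf{c}^T$ above the identity. Then $U=1-YGY^T$ and $Y^TY=1+\mathbf{c}\mathbf{c}^T$. By Eq.~(\ref{eq:Gid}),
\begin{equation}
U^\dagger U=1-Y\big(G+G^\dagger-G^\dagger Y^TYG\big)Y^T=1 .
\end{equation}

We use the feedback rule of Gough and James~\cite{Gough2009}. Take a component with scattering matrix $U$ and a column $\ell$ of coupling operators, split into external (e) and internal (i) ports. Assume that $T=(1-U_{\mathrm{ii}})^{-1}$ exists. Closing the internal ports without delay gives the scattering amplitude $U_{\mathrm{ee}}+U_{\mathrm{ei}}TU_{\mathrm{ie}}$ and the jump operator $\ell_{\mathrm{e}}+U_{\mathrm{ei}}T\ell_{\mathrm{i}}$. It also adds the Hamiltonian
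\begin{equation}
\mathrm{Im}\big[(\ell_{\mathrm{e}}^\dagger U_{\mathrm{ei}}+\ell_{\mathrm{i}}^\dagger U_{\mathrm{ii}})\,T\ell_{\mathrm{i}}\big],
\end{equation}
where $\mathrm{Im}\,O=(O-O^\dagger)/2i$.

Here the component consists of the nodes followed by the interferometer. With $\sigma_j=\sqrt{\Gamma_j}s_j$, we have $\ell_{\mathrm{e}}=\mathbf{c}^TG\sigma$, $\ell_{\mathrm{i}}=(1-G)\sigma$ and $T=G^{-1}$. The scattering amplitude is $1$, and the jump operator is $\mathbf{c}^T\sigma$. Unitarity gives $\ell_{\mathrm{e}}^\dagger U_{\mathrm{ei}}+\ell_{\mathrm{i}}^\dagger U_{\mathrm{ii}}=\sigma^\dagger$. The Hamiltonian is therefore $\mathrm{Im}[\sigma^\dagger(G^{-1}-1)\sigma]=\sigma^\dagger X\sigma/2$. This proves Eq.~(\ref{eq:netSH}).

\section{Losses in the links}\label{app:links}

We set $\alpha=0$ and consider emission. To first order, the probability of a loss in the links is $\epsilon$ times the number of photons that leave the nodes in the ideal evolution. Apart from vacuum terms, the node outputs $b$ obey $b=(1-G)b+\sigma$. Thus $b=P\sigma$ with $P=G^{-1}$, that is, $P_{jj}=1$ and $P_{jl}=y_j/(y_j-y_l)$.

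We repeat the argument that led to Eq.~(\ref{eq:Spsi}), labelling each final state by the set $D$ of its $m$ unexcited nodes. The ratio of the total flux in the links to the output flux is
\begin{equation}\label{eq:ratio}
\frac{\sum_j\|b_j\psi_k\|^2}{\|S\psi_k\|^2}=\frac1{m^2}\Big\langle\sum_{i,l\in D}Q_{il}\Big\rangle,\qquad Q=P^TP,
\end{equation}
where $D$ is averaged with weights proportional to $1/y_D$. Partial fractions and Eq.~(\ref{eq:stieltjes}) give
\begin{align}
Q_{ii}&=N+1-y_i+z_i,\qquad z_i=\sum_{j\ne i}\frac{y_i^2}{(y_i-y_j)^2},\nonumber\\
Q_{il}&=N+\frac12-\frac{y_i+y_l}2+\frac{2y_iy_l}{(y_i-y_l)^2}\quad(i\neq l).
\end{align}
At the zero $y_i$ one has $z_i/y_i^2=(p''/2p')^2-p'''/3p'$. Equation~(\ref{eq:ode}) and its derivative then yield the known sum rule~\cite{Ahmed1979}
\begin{equation}
z_i=\frac{4Ny_i-4-(y_i-1)^2}{12}\le\frac{Ny_i}3 .
\end{equation}
Using also $2y_iy_l\le y_i^2+y_l^2$, we obtain
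\begin{equation}
\sum_{i,l\in D}Q_{il}\le m^2(N+1)+(N-m)\sum_{i\in D}y_i .
\end{equation}
Finally, $\langle\sum_{i\in D}y_i\rangle=k\,e_k/e_{k-1}=m^2$. The ratio~(\ref{eq:ratio}) is thus at most $2N+1-m\le2N$, as stated in Sec.~\ref{sec:network}.

\begin{thebibliography}{99}
\bibitem{Kimble2008} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{Shlesinger2018} I. Shlesinger, P. Senellart, L. Lanco, and J.-J. Greffet, Phys. Rev. A \textbf{98}, 013813 (2018), arXiv:1807.04105.
\bibitem{Shlesinger2021} I. Shlesinger, P. Senellart, L. Lanco, and J.-J. Greffet, Optica \textbf{8}, 95 (2021), arXiv:1905.06912.
\bibitem{Chang2026} H. Chang, K.-I Chu, I. A. Yu, Y.-H. Lin, and Y.-F. Chen, arXiv:2609.34201.
\bibitem{Mohan2026} J. Mohan \textit{et al.}, arXiv:2609.26889.
\bibitem{Porras2008} D. Porras and J. I. Cirac, Phys. Rev. A \textbf{78}, 053816 (2008).
\bibitem{Tudela2015} A. Gonz\'alez-Tudela, V. Paulisch, D. E. Chang, H. J. Kimble, and J. I. Cirac, Phys. Rev. Lett. \textbf{115}, 163603 (2015).
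\bibitem{Dicke1954} R. H. Dicke, Phys. Rev. \textbf{93}, 99 (1954).
\bibitem{Paulisch2019} V. Paulisch, M. Perarnau-Llobet, A. Gonz\'alez-Tudela, and J. I. Cirac, Phys. Rev. A \textbf{99}, 043807 (2019).
\bibitem{Rubies2026} O. Rubies-Bigorda, S. F. Yelin, A. Asenjo-Garcia, and S. J. Masson, arXiv:2609.03040.
\bibitem{Shapiro2006} J. H. Shapiro, Phys. Rev. A \textbf{73}, 062305 (2006).
\bibitem{Gea2010} J. Gea-Banacloche, Phys. Rev. A \textbf{81}, 043823 (2010).
\bibitem{Brod2016} D. J. Brod and J. Combes, Phys. Rev. Lett. \textbf{117}, 080502 (2016).
\bibitem{Yang2022} F. Yang, M. M. Lund, T. Pohl, P. Lodahl, and K. M{\o}lmer, Phys. Rev. Lett. \textbf{128}, 213603 (2022).
\bibitem{Pettersson2026} L. A. Pettersson, V. R. Christiansen, K. M{\o}lmer, and A. S. S{\o}rensen, arXiv:2603.10805.
\bibitem{Chiral2026} \textit{Controlling two-photon scattering through chiral symmetry}, arXiv:2612.18210.
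\bibitem{Heuck2020} M. Heuck, K. Jacobs, and D. R. Englund, Phys. Rev. Lett. \textbf{124}, 160501 (2020).
\bibitem{Krastanov2022} S. Krastanov, K. Jacobs, G. Gilbert, D. R. Englund, and M. Heuck, npj Quantum Inf. \textbf{8}, 103 (2022).
\bibitem{Schon2005} C. Sch\"on, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. \textbf{95}, 110503 (2005).
\bibitem{Gardiner2004} C. W. Gardiner and P. Zoller, \textit{Quantum Noise}, 3rd ed. (Springer, Berlin, 2004).
\bibitem{Gorshkov2007} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033804 (2007).
\bibitem{Mark2020} D. K. Mark and O. I. Motrunich, Phys. Rev. B \textbf{102}, 075132 (2020).
\bibitem{Szego} G. Szeg\H{o}, \textit{Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Secs.~5.1 and 6.7.
\bibitem{Cirac1997} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. \textbf{78}, 3221 (1997).
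\bibitem{Kiilerich2019} A. H. Kiilerich and K. M{\o}lmer, Phys. Rev. Lett. \textbf{123}, 123604 (2019).
\bibitem{Knill2001} E. Knill, R. Laflamme, and G. J. Milburn, Nature \textbf{409}, 46 (2001).
\bibitem{Reck1994} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani, Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Gough2009} J. Gough and M. R. James, Commun. Math. Phys. \textbf{287}, 1109 (2009).
\bibitem{Ahmed1979} S. Ahmed, M. Bruschi, F. Calogero, M. A. Olshanetsky, and A. M. Perelomov, Nuovo Cimento B \textbf{49}, 173 (1979).
\end{thebibliography}

\end{document}
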